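# Soliton generation by resonances in optical fiber networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the number of solitons generated by a pulse in a fiber network, modeled by the focusing cubic Schrödinger equation on a metric graph. No sum rule is imposed. For a pulse shaped like a high-frequency resonant state we find the number of solitons on each outgoing fiber as $t\to\infty$. It is fixed by the ratio of the pulse energy to the resonance width. On networks with loops, arbitrarily small smooth pulses generate arbitrarily many solitons, although the linear problem has no bound state. On such networks a generic compactly supported pulse in $H^s$, $1/4<s<1/2$, generates infinitely many solitons.

## I. Introduction

In an unbranched fiber, the solitons produced by a pulse correspond to its Zakharov–Shabat eigenvalues [1]. Their number was related to the pulse area $F=\int|u|\,dx$ by Burzlaff [2] and Kivshar [3]. Klaus and Shaw [4] proved that a real single-lobe pulse has
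$$N=\Big\langle \tfrac12+\tfrac F\pi\Big\rangle \tag{1}$$
eigenvalues, where $\langle x\rangle$ is the largest integer smaller than $x$. They also proved that no pulse with $F\le\pi/2$ has any. A compactly supported pulse has finitely many eigenvalues, and small localized pulses disperse [5].

Sabirov, Akramov, Otajonov and Matrasulov [6] proposed formulas of the form (1) for star, H and tree graphs. They assumed the sum rule of Ref. [7], under which suitably matched pulses evolve as on a line. For general vertex couplings no conserved spectrum is available. The splitting of a fast soliton at a point defect [8] or at the vertex of a star graph [9] has been described for times logarithmic in the velocity. Solitons on a half-line were found by Fokas and Its [10] from the time part of the Lax pair, for decaying boundary values.

Graphs with cycles have a further feature, the narrow "topological" resonances [11, 12]. These were seen numerically to amplify nonlinear effects in stationary scattering [13].

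In this paper we show that resonances control soliton generation, and we obtain three results.

1. On any network, a high-frequency resonant pulse of energy $\mathcal E$ and resonance width $\gamma$ sends $\langle \frac12+\frac1\pi\sqrt{\beta_jp_j\mathcal E/\gamma}\,\rangle$ solitons into the $j$th outgoing fiber. Here $\beta_j$ is the nonlinearity of that fiber and $p_j$ is its branching ratio (Theorem 1).
2. On networks with loops and incommensurate lengths there is no threshold for soliton generation. For suitable lengths there is none in any Sobolev norm (Theorem 2).
3. On a ring with two outgoing fibers and any irrational length ratio, a generic compactly supported pulse generates infinitely many solitons. The same holds on a large class of networks with generic lengths (Theorem 3).

In particular, the area of a pulse gives no upper bound on the soliton number in such networks.

Section II collects the facts needed for a single fiber. Section III describes the model and defines the solitons generated in it. The soliton number is derived in Section IV, and networks with loops are treated in Section V. Section VI contains concluding remarks.

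## II. Soliton generation in an unbranched fiber

We normalize the equation as
$$iu_t+u_{xx}+2|u|^2u=0. \tag{2}$$
Let $u\in L^2(\mathbb R)$ and $\lambda=\xi+i\eta$ with $\eta>0$. The Jost solution $m(x,\lambda)\in\mathbb C^2$ is defined by
$$m_1'=-2i\lambda m_1+um_2,\qquad m_2'=-\bar u m_1,\qquad m(+\infty)=(0,1). \tag{3}$$
We use the following standard properties.

* The vector $m$ is holomorphic in $\lambda$ and never vanishes. It satisfies $(|m|^2)'=4\eta|m_1|^2$, so $|m|$ is nondecreasing in $x$ and at most $1$.
* One has $m(-\infty)=(0,a(\lambda))$, and the zeros of $a$ are the eigenvalues. An eigenvalue $\lambda$ corresponds to a soliton of amplitude $2\eta$, velocity $-4\xi$ and mass $4\eta$.
* The component $m_2(x,\cdot)$ is the function $a$ of the potential $u\mathbf 1_{[x,\infty)}$.
* Changing $u$ by $f$ changes $m$ by at most $C\eta^{-1/2}\|f\|_2$.
* Replacing $u(x)$ by $\gamma e^{i\omega+i\kappa x}u(\gamma x)$ replaces $a(\lambda)$ by $a((\lambda+\kappa/2)/\gamma)$, and acts likewise on $|m|$.

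The integral form of (3) is
$$m_1(x)=-\int_x^\infty e^{2i\lambda(y-x)}u\,m_2\,dy,\qquad m_2(x)=1+\int_x^\infty\bar u\,m_1\,dy. \tag{4}$$
It gives $|a-1|\le\|u\|_2^2/2\eta$, and $2\eta(1-a(i\eta))\to\|u\|_2^2$ as $\eta\to\infty$. The canonical factorization of the bounded function $a$ [14] therefore reads
$$-\log|a(\lambda)|=\int K(\lambda,z)\,d\nu(z),\qquad |\nu|=\tfrac12\|u\|_2^2, \tag{5}$$
$$K(\lambda,z)=\frac1{2\operatorname{Im}z}\log\Big|\frac{\lambda-\bar z}{\lambda-z}\Big|\le\frac{\eta}{|\lambda-z|^2}.$$
For real $z$ the kernel is defined by continuity. The positive measure $\nu$ has total mass $|\nu|$. It consists of an atom of size $2\operatorname{Im}z$ at each zero $z$ of $a$, counted with multiplicity, and of a measure on the real line.

One pulse will be needed explicitly:
$$q_F(y)=Fe^{y}\mathbf 1_{y<0}.$$
It has area $F$ and mass $F^2/2$. The substitution $\sigma=Fe^y$ reduces its scattering problem to Bessel's equation, as in [2], and gives
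$$a_F(z)=\Gamma(\tfrac12-iz)\,(F/2)^{\frac12+iz}J_{-\frac12-iz}(F). \tag{6}$$
For $F>0$, the zeros of $J_\mu(F)$ as a function of the order $\mu$ are real and simple [15]. The positive zeros of $J_\mu$ increase to infinity with $\mu$ [16], and those of $J_{-1/2}$ are $(l-\frac12)\pi$. Hence $a_F$ has exactly $\langle\frac12+F/\pi\rangle$ zeros in the upper half-plane. They are simple and purely imaginary, and we denote them by $i\zeta_l(F)$.

## III. Description of the model for a general network

### A. The equation

A network is a finite connected metric graph with at least one semi-infinite bond. The finite bonds, of lengths $L_e$, form the *core*. The semi-infinite bonds are *leads*, with coordinate $x\ge0$.

As in [6, 7], the field obeys $i\psi_t+\psi_{xx}+\beta_e|\psi|^2\psi=0$ on the bond $e$, with $\beta_e>0$. At each vertex $\sqrt{\beta_e}\,\psi_e$ is continuous and $\sum\beta_e^{-1/2}\partial\psi_e=0$, where $\partial$ is the derivative into the bond. Put $u_e=\sqrt{\beta_e/2}\,\psi_e$ and $w_e=1/\beta_e$. Then $u$ solves (2) on every bond, and at every vertex
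$$u\ \text{is continuous},\qquad \sum w_e\,\partial u_e=0. \tag{7}$$
Only the ratios of the $\beta_e$ enter (7). Under the sum rule, the rectangular pulse of width $a$ and height $b$ used on the star graph in [6] evolves as the same rectangle on a line. Its count is therefore $\langle\frac12+ab/\pi\rangle$, without the $\beta$-dependent factor given there.

Norms on the network are taken with the weights $w_e$. The operator $H=-d^2/dx^2$ with the conditions (7) is self-adjoint and nonnegative. The nonlinearity preserves its domain $D(H)$, and
$$\|f\|_\infty^2\lesssim\|f\|_2\|f'\|_2 \tag{8}$$
for continuous $f$ with $f,f'\in L^2$. By the usual contraction and energy argument (cf. [9]), data in $D(H)$ have global solutions in $C(\mathbb R;D(H))$. These conserve $\|u\|_2^2$ and $\|u_x\|_2^2-\|u\|_4^4$. We call them *regular*.

A *solution* will mean a function that, on each bounded time interval, is a uniform $L^2$ limit of regular solutions. The mass $\int_0^\infty|u|^2dx$ on a lead is always at most $M=\|u\|_2^2/\min w_e$.

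### B. Solitons on a lead

Fix a lead, and let $m(x,t,\lambda)$ be the Jost solution of the field on it at time $t$. Let $\Pi=\{\xi<0,\ \eta>0\}$ be the quadrant of outgoing velocities.

**Definition.** A point $\lambda_0\in\Pi$ is a *soliton generated on the lead* if $m(0,t,\lambda_0)\to0$ as $t\to\infty$. Its multiplicity is the largest $l$ such that $\partial_\lambda^n m(0,t,\lambda_0)\to0$ for all $n<l$. The set of these points for the lead $j$ is denoted by $\Lambda_j$.

By Hurwitz's theorem, a soliton of multiplicity $l$ is a limit, as $t\to\infty$, of $l$ eigenvalues of the field on the lead. On an unbranched fiber the definition selects exactly the eigenvalues with positive velocity, so it extends the way solitons are counted in [2–4, 6]. Proposition 1 below shows that every such soliton is a wave that never disperses.

We first compare Jost solutions at different times. Write $\theta(X)=\lambda x+2\lambda^2t$ for $X=(x,t)$.

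**Lemma 1.** Let $X,X'$ be points with $x,x',t,t'\ge0$ and $t\ne t'$. Put $c=(x'-x)/(t'-t)$ and $b=|4\xi+c|$. On the quadrant where $\eta>0$ and $\operatorname{Im}\theta(X')<\operatorname{Im}\theta(X)$ there is a holomorphic matrix $Y(\lambda)$ such that
$$m(X')=Y\,m(X),\qquad \det Y=e^{2i(\theta(X)-\theta(X'))},$$
$$\log\|Y\|\le C\Big(1+\frac M\eta\Big)\log\Big(2+\frac M\eta+\frac\eta b\Big). \tag{9}$$
For regular solutions one also has
$$\log\|Y\|\le C\eta/b\qquad\text{if } M\le b,\ \ \eta\le b/16. \tag{10}$$
The constant $C$ is absolute.

*Proof.* By Montel's theorem and the $L^2$ continuity of $m$, it suffices to treat regular solutions. Equation (2) is the compatibility condition of $\varphi_x=\mathcal U\varphi$, $\varphi_t=\mathcal V\varphi$, where
$$\mathcal U=-i\lambda\sigma_3+Q,\qquad \mathcal V=-2i\lambda^2\sigma_3+2\lambda Q+i\sigma_3(Q_x-Q^2),\qquad Q=\begin{pmatrix}0&u\\-\bar u&0\end{pmatrix}.$$
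Since $u$ and $u_x$ vanish at infinity, $\varphi=me^{i\theta}$ solves both equations. Let $T$ be the transfer matrix from $X$ to $X'$. It is entire in $\lambda$, independent of the path, and has determinant $1$. Set $Y=e^{i(\theta(X)-\theta(X'))}T$. Only the bounds remain to be proved.

*Short steps.* The Hermitian parts of $\mathcal U$ and $\mathcal V+c\,\mathcal U$ are $\eta\sigma_3$ and $\eta((4\xi+c)\sigma_3+2iQ)$. Their norms are at most $\eta$ and $\eta(b+2|u|)$.

Fix $\lambda$, and let $\lambda'$ range over the disc $\mathcal B$ about $\lambda$ of radius $\min(\eta/2,b/8)$. The corresponding $\eta'$ and $b'$ lie between $\frac12$ and $\frac32$ times $\eta$ and $b$. Put $\tau_0=[\eta(b+2\sqrt{M\eta})]^{-1}$.

Consider a piece of the segment $XX'$ of duration at most $\tau_0$. Replace it by a path that goes right by $y$, runs parallel to the piece, and returns. By the Cauchy–Schwarz inequality there is $y\in[0,1/\eta]$ for which $\int|u|\,dt\le\tau_0\sqrt{M\eta}$ on the parallel part. Hence the transfer matrix of the piece has norm at most $e^6$ on $\mathcal B$. This settles the case $|t'-t|\le\tau_0$.

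*Long segments.* Otherwise, divide the segment by points $X_0=X,\dots,X_n=X'$ into equal pieces of duration $\Delta t\in[\tau_0/2,\tau_0]$. At $\lambda'$ we have $|\varphi(X_i)|=\text{const}\cdot e^{gi}|m(X_i)|$, where
$$g=\eta'b'\Delta t\ge g_0/8,\qquad g_0=b/(b+2\sqrt{M\eta}).$$
Use at each $X_i$ a unitary frame of determinant one whose first vector is parallel to $\varphi_i=\varphi(X_i)$. The transfer matrices of the pieces become upper triangular, with diagonal entries $(|\varphi_{i+1}|/|\varphi_i|)^{\pm1}$. Multiplying them gives
$$\|T\|\le\frac{|\varphi_n|}{|\varphi_0|}+\frac{|\varphi_0|}{|\varphi_n|}+e^6\sum_{i<n}\frac{|\varphi_n||\varphi_0|}{|\varphi_i||\varphi_{i+1}|}.$$
Since $|m_2|\le|m|\le1$, it follows that
$$\|Y(\lambda')\|\le C\sum_{i=0}^n e^{-g_0i/4}\,|m_2(X_i,\lambda')|^{-2}. \tag{11}$$

*Averaging.* By treating separately $|\lambda'-z|\ge\eta/4$ and $|\lambda'-z|<\eta/4$, one finds
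$$e^{\eta K(\lambda',z)/24}\le e+4\eta/|\lambda'-z|.$$
Let $\mu=\eta/(24(M+\eta))$. Apply Jensen's inequality to (5), where $|\nu|\le M/2$. It shows that the mean of $|m_2(X_i,\cdot)|^{-2\mu}$ over $\mathcal B$ is at most $C(1+\eta/b)$. The function $\|Y\|^\mu$ is subharmonic and $\mu\le1$, so (11) gives
$$\|Y(\lambda)\|^\mu\le C\,\frac{1+\eta/b}{\mu g_0}.$$
This implies (9).

*Near the real axis.* Consider the upper half-disc of radius $b/8$ centered at $\xi$. On its diameter $Y$ is unitary. If $M\le b$, then (9) gives $\log\|Y\|\le C\log(2/\sin\phi)/\sin\phi$ at the point of the arc with polar angle $\phi$. Seen from $\lambda$ with $\eta\le b/16$, the harmonic measure of the arc has density at most $C(\eta/b)\sin\phi$. Since $\log\|Y\|$ is subharmonic, (10) follows. ∎

The next lemma says that an approximate zero of $m$ at one time forces a soliton.

**Lemma 2.** Let $\Delta\subset\Pi$ be a closed disc with center $\lambda_0$, and let $\operatorname{Im}\lambda_1>0$. Suppose that $|m(0,t,\lambda_1)|\ge\frac12$ for all $t$. Suppose also that $\|Y\|\le C_0$ on $\Delta$ for all $X=(0,t)$, $X'=(0,t')$ with $t<t'$.

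There is $\varepsilon>0$ such that, if $|m(0,t_0,\lambda_0)|<\varepsilon$ for some $t_0$, then $\Delta$ contains a soliton. The number $\varepsilon$ depends only on $C_0$ and on $(\Delta,\lambda_1)$ up to dilations and real translations.

*Proof.* The holomorphic vector functions $f$ on the upper half-plane with $|f|\le1$ and $|f(\lambda_1)|\ge\frac12$ form a compact family. Hence there is $c_0>0$ such that each of them satisfies $|f|\ge c_0$ on some circle about $\lambda_0$ in the interior of $\Delta$. Take $\varepsilon=c_0/C_0^2$.

Choose $t_k\to\infty$ with $m(0,t_k,\cdot)\to f$. Then $|f(\lambda_0)|<c_0/C_0$. In the matrices $Y$ from $(0,t_k)$ to $(0,t_l)$, let first $l\to\infty$ and then $k\to\infty$ along subsequences. The limit is a holomorphic matrix $Z$ with
$$Zf=f,\qquad \det Z=0,\qquad \|Z\|\le C_0.$$
Suppose that $f$ has no zero inside its circle. Then $Z=fg^{T}$ with $g$ holomorphic and $g^Tf=1$. On the circle $|g|\le C_0/c_0$, and so the same bound holds at $\lambda_0$. This contradicts $|f(\lambda_0)|<c_0/C_0$.

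Thus $f(\lambda_*)=0$ for some $\lambda_*\in\Delta$. Since $|m(0,t,\lambda_*)|\le C_0|m(0,t_k,\lambda_*)|$ for $t>t_k$, the point $\lambda_*$ is a soliton. ∎

**Proposition 1.** Let $\lambda=\xi+i\eta$ be a soliton, let $v=-4\xi$, and let $0<\varepsilon<v$. For every large $t$ there is an interval of length $1/\eta$, meeting $[(v-\varepsilon)t,(v+\varepsilon)t]$, on which $\int|u|\,dx\ge\pi/8$.

*Proof.* Put $x_-=(v-\varepsilon)t$ and $x_+=(v+\varepsilon/2)t$. Apply Lemma 1 from $(0,t_0)$ to $(x_-,t)$, and let $t\to\infty$ and then $t_0\to\infty$. This gives $m(x_-,t,\lambda)\to0$. Applied from $(x_+,t)$ to $(0,0)$, the lemma gives $|m(x_+,t,\lambda)|\ge c_0>0$.

Define $\phi\in[0,\pi]$ by $\tan(\phi/2)=|m_1/m_2|$. By (3),
$$(\log|m|)'=\eta(1-\cos\phi),\qquad \phi'\ge2\eta\sin\phi-2|u|.$$
The first identity provides a point $x_1\ge x_+$, at bounded distance from $x_+$, where $\phi\le\pi/4$.

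Suppose that $\phi\le\pi/2$ on $[x_-,x_1]$. Integrating $(-\cos\phi)'\ge\eta\sin^2\phi-|u|^2/\eta$ gives
$$\eta\int(1-\cos\phi)\,dx\le\eta\int\sin^2\phi\,dx\le1+M/\eta.$$
Then $|m(x_-,t,\lambda)|\ge c_0e^{-1-M/\eta}$, which is false for large $t$.

So there is an interval $I\subset[x_-,x_1]$ on which $\phi$ passes from $\pi/2$ to $\pi/4$ and stays between these values. On it, $\int_I|u|\ge\pi/8+\eta|I|/\sqrt2$. Now cover $I$ by at most $1+\eta|I|$ intervals of length $1/\eta$. ∎

## IV. Soliton number for a resonant pulse

A number $k=\kappa-i\gamma$ with $\kappa,\gamma>0$ is a *resonance* if $-R''=k^2R$ has a nonzero solution satisfying (7) and equal to $c_je^{ikx}$ on each lead $j$. Green's formula gives (cf. [12])
$$2\gamma\|R\|^2_{L^2(\rm core)}=\sum_jw_j|c_j|^2. \tag{12}$$
Let $\mathcal E=2\|R\|^2_{L^2(\rm core)}$. This is the optical energy $\sum_e\int|\psi_e|^2$ in the core. Let $p_j=w_j|c_j|^2/\sum_l w_l|c_l|^2$ be the branching ratio. Then
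$$F_j:=\frac{|c_j|}{\gamma}=\sqrt{\frac{\beta_jp_j\mathcal E}{\gamma}}. \tag{13}$$
Fix a smooth cutoff $\chi$ equal to $1$ on $(-\infty,\frac12]$ and to $0$ on $[1,\infty)$. The *resonant pulse* $R^\circ\in D(H)$ equals $R$ on the core and $R(x)\chi(\kappa x)$ on the leads.

Throughout this section we take a sequence of resonances with $\kappa\to\infty$ and $\gamma$ bounded. The states $R$ are scaled so that the numbers (13) converge, and $F_j$ also denotes the limits. On each bond $R$ is a combination of $e^{\pm ikx}$, so (12) gives
$$\|R^\circ\|_2^2=\frac\gamma2\sum_j w_jF_j^2+o(\gamma),\qquad \|\partial_x^rR^\circ\|_\infty\lesssim\kappa^r\sqrt\gamma. \tag{14}$$

**Theorem 1.** (a) Let $u(0)=R^\circ$, and fix $\delta>0$ smaller than all the numbers $\zeta_l(F_j)$. For large $\kappa$, the set $\Lambda_j$ has exactly
$$N_j=\Big\langle\frac12+\frac{F_j}\pi\Big\rangle \tag{15}$$
points with $\eta>\delta\gamma$, counted with multiplicity. They lie at
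$$\lambda=-\frac\kappa2+i\gamma\,\zeta_l(F_j)+o(\gamma). \tag{16}$$

(b) Suppose that $\gamma\to0$ and $\kappa\gamma\to\infty$. Let $u(0)=B(0)+R^\circ$, where $B$ is any fixed regular solution with compactly supported data. Then $\Lambda_j$ still contains $N_j$ points of the form (16).

Part (a) requires no lower bound on $\gamma$.

*Proof.* In case (a) put $B=0$. Conservation of energy, together with (8) and (14), gives in both cases
$$\sup_t\|u_x(t)\|_2\lesssim\kappa\sqrt\gamma,\qquad M\lesssim1. \tag{17}$$

*Step 1: the emitted pulse.* For $0<\rho<1$ define $W=e^{-ik^2t}R$ on the core and
$$W=e^{-ik^2t}R(x)\,\chi\big(\gamma(x-2\kappa t)/\rho\big)$$
on the leads. For $t\ge0$ we have $W\in D(H)$. For large $\kappa$ we also have $\|W\|_2+\|W\|_\infty\lesssim\sqrt\gamma$ and $\|W_x\|_2\lesssim\kappa\sqrt\gamma$, with constants independent of $\rho$.

The function $(i\partial_t-H)W$ vanishes on the core. On the lead $j$ it equals
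$$c_je^{ikx-ik^2t}\big(2\gamma^2\rho^{-1}\chi'+\gamma^2\rho^{-2}\chi''\big),$$
so its $L^2$ norm is at most $C_\rho\gamma^{5/2}$.

Let $h=u-B-W$ and $y=\|h\|_2$. Initially $y\lesssim\sqrt\gamma(\sqrt\rho+\sqrt{\gamma/\kappa})$. As long as $y\le\sqrt\gamma$, (8) and (17) give $\|h\|_\infty^2\lesssim\kappa\gamma$. Compare the nonlinearity at $u$ with that at $B+W$, and the latter with that at $B$. This gives
$$y'\le C\kappa\gamma\,y+C_\rho\big(\sup|B|^2+\gamma\big)\sqrt\gamma,$$
with $C$ independent of $\rho$. In both cases $(\sup|B|^2+\gamma)/\kappa\gamma\to0$.

Fix $\tau$ and take $\rho$ small. Gronwall's inequality then closes the assumption $y\le\sqrt\gamma$ up to the time $t_*=\tau/2\kappa\gamma$, and gives
$$\limsup\, y(t_*)/\sqrt\gamma\le Ce^{C\tau}\sqrt\rho.$$
Replacing the moving cutoff by the sharp cutoff at $x=2\kappa t$ costs $O(\sqrt{\rho\gamma})$ in $L^2$. Now let $\rho\to0$. By a diagonal argument we may then let $\tau\to\infty$ slowly, with $t_*\to0$ in case (b).

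The local mass conservation law for $B$, with a cutoff on the scale $1/\gamma$, gives $\int_{x>1/\gamma}|B(t_*)|^2\lesssim\gamma t_*=o(\gamma)$ in case (b). Thus in both cases, on the part $x>1/\gamma$ of the lead $j$,
$$u(x,t_*)=\gamma e^{i\omega_j+i\kappa x}q_{F_j}(\gamma x-\tau)+o_{L^2}(\sqrt\gamma)$$
for some real $\omega_j$.

Write $\lambda=-\kappa/2+\gamma z$. The properties listed in Section II give $|m(1/\gamma,t_*,\lambda)|\to|a_{F_j}(z)|$, and $|m|$ is nondecreasing in $x$. Moreover, (10) gives $\|Y\|\le1+o(1)$ along $x=0$, uniformly for $z$ in compact sets and for all times. Therefore
$$\limsup\ \sup_{t\ge t_*}|m(0,t,-\kappa/2+\gamma z)|\le|a_{F_j}(z)|. \tag{18}$$

*Step 2: a lower bound for $m$.* Integrating by parts in (4) gives
$$\|m_1\|_2\le\frac1{2|\lambda|}\Big(\|u\|_2+\frac{\|(um_2)'\|_2}{2\eta}\Big).$$
By (3), (8) and (17), $\|(um_2)'\|_2\lesssim\|u_x\|_2+\|u\|_4^2\lesssim\kappa\sqrt\gamma$. At $\lambda_1=-\kappa/2+iA\gamma$ we obtain, for all $t$,
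$$1-|m(0,t,\lambda_1)|^2=4A\gamma\|m_1\|_2^2\lesssim\frac{A\gamma}{\kappa^2}+\frac1A.$$
Fix $A$ large. Then $|m(0,t,\lambda_1)|\ge\frac12$ for all $t$ once $\kappa$ is large.

*Step 3: existence of the solitons.* Apply Lemma 2 with $C_0=2$ to the disc with center $\lambda_0=-\kappa/2+i\gamma\zeta_l(F_j)$ and radius $r\gamma$, where $r$ is any small fixed number. The $\varepsilon$ of that lemma does not depend on $\kappa$ or $\gamma$, while $m(0,t_*,\lambda_0)\to0$ by (18). So the disc contains a soliton for large $\kappa$. This proves (b) and the lower bound in (a).

*Step 4: there are no others.* Let $B=0$ and choose any times $t\ge t_*$. Take the measure (5) of the field on the lead $j$ at time $t$. Transfer it to the $z$-plane, divide it by $\gamma$, and call the result $\nu_j$.

Along a subsequence, $\nu_j\to\nu_j^*$ vaguely and $m_2(0,t,-\kappa/2+\gamma z)\to a_j^*(z)$ locally uniformly. The kernel $K$ is continuous off the diagonal and vanishes at infinity, so $-\log|a_j^*|=\int K\,d\nu_j^*$.

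By (18), $a_j^*/a_{F_j}$ is holomorphic and bounded by $1$. Uniqueness of the canonical factorization gives $\nu_j^*\ge\nu_{F_j}$, where $\nu_{F_j}$ is the measure of $q_{F_j}$. On the other hand, conservation of mass and (14) give
$$\sum_jw_j|\nu_j|\le\frac{\|R^\circ\|_2^2}{2\gamma}\to\frac14\sum_jw_jF_j^2=\sum_jw_j|\nu_{F_j}|.$$
Hence $\nu_j^*=\nu_{F_j}$ and no mass escapes to infinity.

An eigenvalue with $\operatorname{Im}z>\delta$ carries mass greater than $2\delta$. So, for large $\kappa$ and uniformly in $t\ge t_*$, the field on the lead has exactly $N_j$ such eigenvalues, one near each $i\zeta_l(F_j)$. Solitons are limits of eigenvalues, with multiplicity, and (a) follows. ∎

As an example, take the H-graph of [6] with a central bond of length $L$ and with all $\beta_e=\beta$. The sum rule fails for this graph. Its resonances are $k=(\pi n-i\ln3)/L$ [12], and $p_j=\frac14$. For large $n$, each of the four leads receives
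$$N=\Big\langle\frac12+\frac1{2\pi}\sqrt{\frac{\beta\mathcal EL}{\ln3}}\Big\rangle$$
solitons, in the sense of Theorem 1(a).

## V. Network topologies with loops

### A. Narrow resonances

Call a network *looped* if it contains a cycle, no bond joins a vertex to itself, and every vertex carries a lead. The simplest example is the *ring*: two vertices joined by two bonds of lengths $L_1$ and $L_2$, with one lead at each vertex. The coefficients $\beta_e$ remain arbitrary.

For equal coefficients, the accumulation of resonances at the real axis is known [11, 12]. We need the following quantitative version. Write $\|x\|_{\mathbb Z}$ for the distance from $x$ to the integers.

**Proposition 2.** Let the network be looped.

(i) If the ratios of the lengths are pairwise irrational, then $H$ has no eigenvalue, and there are resonances with $\kappa\to\infty$ and $\gamma\to0$.

(ii) For a residual set of lengths and every rational $\sigma>0$, there are resonances with $\kappa\to\infty$ and $\gamma\asymp\kappa^{-\sigma}$.

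(iii) Consider the ring with $\alpha=L_1/L_2$ irrational. Whenever $\|n\alpha\|_{\mathbb Z}$ is small, there is a resonance with $\kappa\asymp n$ and $\gamma\asymp\|n\alpha\|_{\mathbb Z}^2$, and with both branching ratios bounded below. For every $\sigma\in(0,2)$ there is a sequence of these with $\kappa\to\infty$ and $\gamma\asymp\kappa^{-\sigma}$.

*Proof.* Write $R$ on each finite bond as a combination of $e^{\pm ikx}$. The conditions (7) become a square linear system that depends on $k$ only through the phases $\phi_e=kL_e$. Its determinant $\mathcal D(\phi)$ is a trigonometric polynomial. Since $H\ge0$, we have $\mathcal D(kL)\ne0$ for $\operatorname{Im}k>0$.

Also $\mathcal D(0)=0$. Indeed, when all phases are multiples of $2\pi$, the function equal to $w_e^{-1}\sin kx$ along an oriented cycle, and to zero elsewhere, satisfies (7).

Suppose that $\mathcal D(\phi)=0$ with $\phi$ real. Then (12) with $\gamma=0$ shows that all $c_j$ vanish, so $R$ vanishes at every vertex. By (7) it cannot be supported on a single bond. Thus
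$$\phi_e\in\pi\mathbb Z\ \text{ for at least two bonds.} \tag{19}$$

(i) By (19), $\mathcal D(kL)$ has no real zero $k\ne0$. So $H$ has no positive eigenvalue, and $0$ is not an eigenvalue because the network has a lead. Dirichlet's theorem gives $T_n\to\infty$ with $T_nL_e\to0$ modulo $2\pi$ for all $e$. Then $\mathcal D((T_n+\epsilon)L)\to\mathcal D(\epsilon L)$ locally uniformly in $\epsilon$. Hurwitz's theorem gives zeros $k=T_n+o(1)$, which must be resonances.

(ii) Fix $\sigma$ and $n$. The lengths admitting a resonance with $\kappa>n$ and $\frac12<\gamma\kappa^\sigma<2$ form an open set. By Baire's theorem it suffices to show that this set is dense.

Given $L^0$, choose a real vector $\omega$ with the numbers $\omega_e/L_e^0$ pairwise distinct. Choose $r$ and then $\tau_1$ small, so that $\mathcal D(\epsilon L^0+\tau\omega)\ne0$ for $|\epsilon|=r$ and $0\le\tau\le\tau_1$. This function has zeros in $|\epsilon|<r$. For $\tau=\tau_1$ none of them is real, by (19).

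For large $\kappa_0$, choose $L'=L^0+O(1/\kappa_0)$ with all $\kappa_0L_e'\in2\pi\mathbb Z$, and put $L(\tau)=L'+\tau\omega/\kappa_0$. Then
$$\mathcal D\big((\kappa_0+\epsilon)L(\tau)\big)=\mathcal D\big(\epsilon L(\tau)+\tau\omega\big).$$
The least value of $-\operatorname{Im}\epsilon$ among the zeros in $|\epsilon|<r$ is continuous in $\tau$. It vanishes at $\tau=0$, and at $\tau=\tau_1$ it is bounded below independently of $\kappa_0$. It therefore equals $\kappa_0^{-\sigma}$ for some $\tau$, and $L(\tau)\to L^0$ as $\kappa_0\to\infty$.

(iii) Number the leads $3$ and $4$, and put
$$S=\sum_{e=1,2}\frac{w_e}{\sin\phi_e},\qquad E_j=iw_j+\sum_{e=1,2}w_e\tan\frac{\phi_e}2.$$
The conditions (7) read $(S-E_3)c_3=Sc_4$ and $(S-E_4)c_4=Sc_3$. They have a nonzero solution when $S=G:=E_3E_4/(E_3+E_4)$, and then $c_4/c_3=-E_3/E_4$. The equation $S=G$ is
$$w_1\sin\phi_2+w_2\sin\phi_1=G\sin\phi_1\sin\phi_2.$$
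Put $k=2\pi n/L_2+\epsilon$. Modulo $2\pi$ we have $\phi_1=d+\epsilon L_1$ and $\phi_2=\epsilon L_2$, where $|d|=2\pi\|n\alpha\|_{\mathbb Z}$. With $\ell=w_1L_2+w_2L_1$, the implicit function theorem gives
$$\epsilon=-\frac{w_2}{\ell}\,d-i\,\frac{w_3w_4}{w_3+w_4}\,\frac{w_1w_2L_2^2}{\ell^3}\,d^2+O(d^3).$$
So $\gamma\asymp d^2$, and $c_4/c_3\to-w_3/w_4$ as $d\to0$.

Finally, take integers $q\to\infty$ with $\|q\alpha\|_{\mathbb Z}<1/q$. Let $l$ be the integer part of $(q^{-\sigma/2}/\|q\alpha\|_{\mathbb Z})^{2/(2+\sigma)}$. For $\sigma<2$ we have $l\to\infty$, and $n=lq$ satisfies $\|n\alpha\|_{\mathbb Z}=l\|q\alpha\|_{\mathbb Z}\sim n^{-\sigma/2}$. ∎

### B. Absence of a threshold

Sobolev norms are taken bond by bond.

**Theorem 2.** Let the network be looped, with pairwise irrational length ratios. For every $N$ and $\varepsilon>0$ there is a smooth pulse in $D(H)$ with these properties:

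* it vanishes at distances greater than $\varepsilon$ from the core;
* its area and its maximum are smaller than $\varepsilon$;
* it generates at least $N$ solitons, so that $\liminf_{t\to\infty}\|u(t)\|_\infty>0$.

For a residual set of lengths, the pulse can also be taken smaller than $\varepsilon$ in $H^r$, for any prescribed $r$. On the ring this holds for $r<1$ and every irrational $\alpha$, for $r=1$ and almost every $\alpha$, and for every $r$ if $\alpha$ is a Liouville number. On the ring, each lead can be made to receive at least $N$ solitons.

*Proof.* Take resonances from Proposition 2 and scale $R$ so that $\max_jF_j=N\pi$. On the ring, scale so that $\min_j F_j=N\pi$. After passing to a subsequence, Theorem 1(a) gives the solitons and Proposition 1 gives the lack of decay.

By (14), the area and the maximum of $R^\circ$ are $O(\sqrt\gamma)$, and $\|R^\circ\|_{H^r}\lesssim\kappa^r\sqrt\gamma$. In Proposition 2(ii), choose $\sigma>2r$. On the ring, $\kappa^r\sqrt\gamma\asymp n^r\|n\alpha\|_{\mathbb Z}$. This has lower limit zero in the three stated cases, by Dirichlet's theorem, Khinchin's theorem and the definition of a Liouville number, respectively. ∎

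Thus, on these networks, small smooth compactly supported data need not disperse, even though $H$ has no eigenvalue.

### C. Infinitely many solitons

Let $\mathcal X^s$ be the space of pulses in $H^s$ that vanish for $x>1$ on every lead. For $s<1/2$ it contains the rectangular pulses supported in that region.

**Theorem 3.** Let $1/4<s<1/2$. Let the network be a ring with irrational $\alpha$, or any looped network with lengths in the residual set of Proposition 2(ii). Then $\mathcal X^s$ contains a dense $G_\delta$ set of pulses whose solutions are global and generate infinitely many solitons, with unbounded velocities. On the ring this happens on both leads.

The proof needs a local existence theory in $H^s$. We obtain it by the method of Burq, Gérard and Tzvetkov [17], localizing frequencies with the heat semigroup as in [18].

**Lemma 3.** On any network, the problem (2), (7) is locally well-posed in $C([0,T];H^s)\cap L^4([0,T];L^\infty)$ for $1/4<s<1/2$. The time $T$ depends only on the $H^s$ norm of the data.

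*Proof.* For $s<1/2$, the bondwise space $H^s$ equals $D(H^{s/2})$. Indeed, the form domain lies between the bondwise spaces $H_0^1$ and $H^1$, and both of these interpolate with $L^2$ to $H^s$.

The scattering matrices of (7) are independent of $k$. So, by [19] and analytic continuation, the kernel of $e^{-zH}$ for $\operatorname{Re}z>0$ is
$$(4\pi z)^{-1/2}\sum_{P}A_P\,e^{-\ell_P^2/4z}.$$
The sum runs over the walks $P$ between the two points. Here $\ell_P$ is the length of the walk and $A_P$ is the product of the vertex scattering coefficients along it. Clearly $\sum_{\ell_P\le\ell}|A_P|\le Ce^{C\ell}$.

If $z=\Omega^{-2}+it$ with $\Omega\ge1$ and $|t|\le1/\Omega$, then $\operatorname{Re}(1/z)\ge\frac12$. Hence the kernel is $O(|t|^{-1/2})$. The $TT^*$ argument and the Hardy–Littlewood–Sobolev inequality now bound $e^{-itH}e^{-H/2\Omega^2}$ from $L^2$ to $L^4_tL^\infty_x$ on time intervals of length $1/\Omega$. On $[0,1]$ the bound is therefore $C\Omega^{1/4}$. Summing over dyadic spectral pieces gives
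$$\|e^{-itH}f\|_{L^4([0,1];L^\infty)}\lesssim\|f\|_{H^s},\qquad s>1/4.$$
We also have $\|fg\|_{H^s}\lesssim\|f\|_\infty\|g\|_{H^s}+\|g\|_\infty\|f\|_{H^s}$. So the cubic term and its differences are bounded in $L^1_tH^s$, with a factor $T^{1/2}$. The Duhamel map is then a contraction for small $T$. ∎

*Proof of Theorem 3.* Smooth functions vanishing near the vertices are dense in $\mathcal X^s$, and they have regular global solutions. By Lemma 3, the data whose solutions exist on $[0,T]$ form an open dense set, on which the solution depends continuously on the data. So the data with global solutions form a dense $G_\delta$ set. These solutions are solutions in the sense of Section III.

Choose a rational $\sigma$ with $2s<\sigma<1$, and take resonances with $\gamma\asymp\kappa^{-\sigma}$ from Proposition 2. Scale $R$ so that $\max_jF_j=\pi$, and pass to a subsequence on which the maximum is attained on a fixed lead $j$. On the ring, either lead can be prescribed by scaling so that its $F_j$ equals $\pi$. Then
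$$\gamma\to0,\qquad\kappa\gamma\to\infty,\qquad\|R^\circ\|_{H^s}\lesssim\kappa^{s-\sigma/2}\to0.$$
By Theorem 1(b), for every smooth $B(0)$ as above and all large $\kappa$, the pulse $B(0)+R^\circ$ generates a soliton on the lead $j$ with velocity close to $2\kappa$. Hence, for each $n$, the regular data generating a soliton of velocity greater than $n$ on that lead are dense in $\mathcal X^s$.

Let $u(0)$ be such a datum and $\lambda_0$ its soliton. Choose a closed disc $\Delta\subset\Pi$ about $\lambda_0$ on which all velocities exceed $n$. Choose $M_0$ larger than the value of $M$ for all data in the unit $H^s$ ball about $u(0)$.

For every global solution with data in this ball, the hypotheses of Lemma 2 hold with the same constants. Namely, $C_0$ is given by (9), and $\lambda_1=iM_0$ is admissible because $|a-1|\le M_0/2\eta$. Let $\varepsilon$ be the resulting number.

Since $\lambda_0$ is a soliton of $u$, we have $|m(0,t_0,\lambda_0)|<\varepsilon$ at some time $t_0$. By continuous dependence, this inequality persists for all data in an $H^s$ neighborhood of $u(0)$. By Lemma 2, every global solution with data in that neighborhood has a soliton in $\Delta$.

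The union of these neighborhoods is an open dense set $O_n$. Intersect all the $O_n$ with the set of data having global solutions, and on the ring do this for both leads. Baire's theorem completes the proof. ∎

## VI. Conclusions

We have derived the number of solitons generated by a high-frequency resonant pulse on an arbitrary fiber network, without a sum rule and in the limit $t\to\infty$. The core releases the stored energy over a length $1/\gamma$. The area in Eq. (1) is therefore replaced by $\sqrt{\beta_jp_j\mathcal E/\gamma}$.

Loops make $\gamma$ arbitrarily small. As a result, two basic properties of an unbranched fiber fail on looped networks. There is no threshold for soliton generation, and a compactly supported pulse need not produce finitely many solitons. In $H^s$ with $1/4<s<1/2$, infinitely many is the generic case.

The results have three limits. Solitons are counted through limiting eigenvalues, and we have shown that these give non-dispersing waves, but we have not derived their asymptotic shape. Formula (15) does not count possible solitons of amplitude $o(\gamma)$. Theorem 3 uses pulses below the energy space, and we do not know whether a smooth compactly supported pulse can generate infinitely many solitons on these networks.
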